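# Uniformly More Powerful and Admissible Tests for Seamless II/III Trials with Covariate-Adaptive Randomization

Claude

*Autonomous unpublished manuscript*

*Abstract:* A seamless phase II/III trial selects one of several treatments and tests it using both stages. Yi and Xia (2025) derived the stage-wise normal limit of model-robust estimators under covariate-adaptive randomization (CAR) and used it to calibrate a Dunnett combination test. We extend their theorem to a joint limit for the whole trial and use it to construct a better test. The new test is explicit and uses the same patients and the same selected arm. It has strictly greater limiting power at every local alternative and no greater limiting error under any null, whatever the working model. It is uniformly most powerful among tests with the same error probabilities on the null boundary. If only the familywise level is prescribed, no uniformly best procedure exists. For that case we construct, under a weak rate condition, a procedure that dominates the combination test and is admissible among all balanced randomization schemes, selection rules and tests.

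## 1. Introduction

Seamless phase II/III designs allow the patients used to choose a treatment to contribute to its confirmation. The standard analysis computes a $p$-value from each stage, adjusts the first for multiplicity, and combines the two (Bauer and Köhne, 1994; Bauer and Kieser, 1999). Under CAR, these $p$-values must account for the randomization.

Ma, Wang and Zhu (2022) made this adjustment for linear models. Yi and Xia (2025) treated general outcomes and misspecified working models. Their main result, Theorem 2, gives the normal limit of a stage-wise estimator, from which they calibrate Dunnett's test and the inverse-$\chi^2$ combination under the global null. Zhai and Hu (2026) study related single-stage tests. Efficient estimation without treatment selection is also well understood (Armstrong, 2022; Rafi, 2023; Bannick et al., 2025). These results do not determine how the two stages should be combined.

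Work on that question has mostly concerned normal models. Tsiatis and Mehta (2003) and Jennison and Turnbull (2006) showed that adaptive tests of a single effect lose efficiency by ignoring sufficiency. Hampson and Jennison (2015) computed optimal seamless tests for particular configurations of effects. Sampson and Sill (2005), Fithian, Sun and Taylor (2014), and Chen and Andrews (2023) obtained optimal inference at a fixed level conditional on selection, which is a different requirement from familywise control. We are not aware of an earlier test proved to improve on the Dunnett combination tests at every configuration.

We make three contributions.

1. Theorem 1 gives the joint limit of both stage-wise estimators and an efficient pooled estimator. For the pooled estimator, imbalances of order $o_p(n)$ suffice.
2. Theorems 2 and 3 give an explicit uniform improvement of the combination test and prove its optimality. One version controls the familywise error rate (FWER) strongly under every balanced design, without a bootstrap of the randomization.
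3. Theorem 4 gives an improvement that no level-$\alpha$ procedure can improve further, even by changing the randomization scheme or the selection rule.

Several ideas are borrowed. The conditional Neyman–Pearson step is that of Matthes and Truax (1967). Gaussian limits of adaptive experiments were developed by Hirano and Porter (2023) and Adusumilli (2023). Rosenblum, Fang and Liu (2020) optimized two-stage procedures under FWER constraints. We also use Hunt–Stein averaging and Le Cam's discretization of preliminary estimators.

Section 2 describes the trial and the tests. Section 3 states the theory, Section 4 treats the usual estimands, and Section 5 discusses limitations. Proofs are in the Supplementary Material.

### 1.1 Notation

Write $[K]=\{1,\dots,K\}$, and let $e_k$ be the $k$th basis vector of $\mathbb R^K$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\bar\Phi=1-\Phi$. For symmetric matrices, $\preceq$ is the Loewner order and $M_+$ is the positive part of $M$.

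## 2. Seamless Phase II/III Trial with CAR

### 2.1 An overview of the procedure

There are $K\ge2$ treatments and a control, labelled $0$. Stage $t$ enrols $N_t=\tau_tn+O(1)$ patients, where $\tau_t>0$ and $n=N_1+N_2$. A patient has covariates $X\in\mathbb R^p$ and potential outcomes $Y(0),\dots,Y(K)$, with law $P$. Put

$$\mu_j=\mathbb EY(j),\qquad m_j(X)=\mathbb E[Y(j)\mid X],\qquad \varepsilon_j=Y(j)-m_j(X),\qquad \sigma_j^2=\mathbb E\varepsilon_j^2 .$$

The effects are $\delta_k=g(\mu_k)-g(\mu_0)$, with Jacobian $G=\partial\delta/\partial\mu$. The hypotheses are $H_k:\delta_k\le0$.

A *seamless procedure* randomizes Stage 1 among all arms and selects an arm $\hat k$. It then randomizes Stage 2 between arms $0$ and $\hat k$ and tests $H_{\hat k}$. Define

$$\beta_{n,k}=\mathbb P(\hat k=k,\ H_k\text{ is rejected}),\qquad \mathrm{FWER}_n=\sum_{k:\,\delta_k\le0}\beta_{n,k}.$$

Thus $\beta_{n,k}$ is a power when $\delta_k>0$ and an error probability otherwise.

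### 2.2 Covariate-adaptive randomization

The stratum $S=S(X)$ takes finitely many values, with probabilities $\pi_s>0$. Let $T_i^j$ indicate that patient $i$ receives arm $j$.

For $k\in[K]$, *trial $k$* is the trial in which arm $k$ continues regardless of the interim data. The actual trial coincides with it on $\{\hat k=k\}$. *Trial $0$* consists of Stage 1 alone.

The target proportions are $\rho_{1j}=1/(K+1)$ and, in trial $k\ge1$, $\rho_{2j}=\frac12\mathbb 1\{j\in\{0,k\}\}$. In trial $0$, set $\rho_{2j}=0$. Let

$$q_j^k=\tau_1\rho_{1j}+\tau_2\rho_{2j},\qquad q_+^k=\sum_jq_j^k,\qquad D_t^j(s)=\sum_{i\in\text{Stage }t}(T_i^j-\rho_{tj})\mathbb 1\{S_i=s\}.$$

Our examples are complete randomization (CR), stratified permuted blocks of fixed size (STRPB), and the Pocock–Simon (PS) and Hu–Hu (HH) procedures. PS and HH rank the arms by the weighted sum of squared imbalances that each assignment would produce, breaking ties uniformly. They give the ranks fixed positive, nonincreasing probabilities that are not all equal.

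### 2.3 Combination tests

Let $\hat\delta^{(1)}$ and $\hat\delta^{(2)}_k$ be computed from stage-wise estimators $\hat\mu^{(t)}$. Put $Z_n=\sqrt n\,\hat\delta^{(1)}$ and $Z_n'=\sqrt n\,\hat\delta^{(2)}_k$, with estimated covariance $\hat V$ and variance $\hat v_k$.

The selected arm maximizes $Z_{n,j}/d_j$, where either $d_j=1$ for all $j$ or $d_j=\hat V_{jj}^{1/2}$ for all $j$. Both rules appear in Yi and Xia (2025). The selection cone is

$$C_k=\{z:z_k/d_k>z_j/d_j\text{ for all }j\ne k\}.$$

On $\{\hat k=k\}$, a *combination test* rejects if

$$\bar\Phi(Z_n'/\hat v_k^{1/2})\le A_k(Z_n;\hat V).\tag{2.1}$$

The conditional error function $A_k(z;V)\in[0,1]$ is required to be jointly continuous for $z\in[-\infty,\infty]^K$ and $V\succ0$. It must be positive when $z_k=\infty$ and less than one at $z=(-\infty,\dots,-\infty)$.

For $I\subseteq[K]$ and $N\sim N(0,V)$, Dunnett's $p$-value is

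$$p_I(z)=\mathbb P\Big(\max_{j\in I}N_j/V_{jj}^{1/2}>\max_{j\in I}z_j/V_{jj}^{1/2}\Big).$$

A *Dunnett combination test* has $A_k=A^\circ(p_{[K]})$ or, in its *closed* version, $A_k=A^\circ(\max_{I\ni k}p_I)$. Here

$$A^\circ(p)=\min(1,c_\alpha/p)\qquad\text{or}\qquad A^\circ(p)=\Phi\left(\frac{\kappa\Phi^{-1}(1-p)-\Phi^{-1}(1-\alpha)}{\sqrt{1-\kappa^2}}\right),$$

with $c_\alpha=\exp\{-\chi^2_4(1-\alpha)/2\}$ and $0<\kappa<1$. These are the inverse-$\chi^2$ and inverse normal rules, and both satisfy $\int_0^1A^\circ=\alpha$. Yi and Xia use the first rule with $p_{[K]}$. When the largest Wald statistic is selected, their test equals its closed version.

### 2.4 A pooled estimator and the improved test

Call the first $\lceil\sqrt n\rceil$ Stage 1 patients in each stratum–arm cell the *pilot*, and use their data to fit estimators $\hat m_j$. In trial $k$, let $\hat\pi_s$ be the fraction of all patients in stratum $s$, and set

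$$\tilde\mu_j^k=\sum_s\hat\pi_s\Big[\operatorname{ave}_{S_i=s}\hat m_j(X_i)+\operatorname{ave}_{S_i=s,\,T_i^j=1}\{Y_i-\hat m_j(X_i)\}\Big].\tag{2.2}$$

The averages exclude the pilot. This is a post-stratified augmented estimator of the kind used in the single-stage literature. Let $\tilde\delta^k\in\mathbb R^K$ be the corresponding vector of effects, and define

$$Q_n^k=\sqrt n\,\tilde\delta^k,\qquad \Omega_k=G\left\{\frac{\operatorname{Var}[m(X)]}{q_+^k}+\operatorname{diag}\Big(\frac{\sigma_j^2}{q_j^k}\Big)\right\}G^\top .\tag{2.3}$$

We obtain $\hat\Omega_k$ from Stage 1. It uses $\tilde\mu^0$ in $G$, together with the sample covariance of $\hat m(X_i)$ and the mean squared residuals outside the pilot.

Given $V$ and $\Omega_k$, put $\omega=(\Omega_k)_{kk}^{1/2}$ and $\gamma=\Omega_ke_k/\omega$. Draw $U^*\sim N(0,1)$ and $E^*\sim N(0,(V-\Omega_k)_+)$ independently. For $x\in\mathbb R^K$, let

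$$Z^*=x+\gamma(U^*-x_k/\omega)+E^*,$$

$$F_k(x)=\mathbb E\Big[\mathbb 1\{Z^*\in C_k\}\big(A_k(Z^*;V)-\mathbb 1\{U^*>x_k/\omega\}\big)\Big].\tag{2.4}$$

Let $\hat F_k$ be this function computed from $(\hat V,\hat\Omega_k)$.

**The improved test.** On $\{\hat k=k\}$, reject $H_k$ if $\hat F_k(Q_n^k)>0$.

In words, simulate interim estimates under $\delta_k=0$ with the nuisance statistics held fixed, and keep the draws that select arm $k$. Reject if the tail probability of the pooled Wald statistic among these draws is below their average conditional error.

We write $\beta^c_{n,k}$ for the combination test and $\beta^*_{n,k}$ for the improved test.

## 3. Theoretical property

**Assumption 1 (Data and balance).**

1. Patients are i.i.d., with $\mathbb EY(j)^2<\infty$ and $\sigma_j^2>0$. The function $g$ is twice continuously differentiable near each $\mu_j$, with $g'(\mu_j)>0$.
2. Each assignment is drawn by a rule that uses only the current stratum and the data of earlier patients. In every trial $k$, $D_t^j(s)=o_p(n)$.
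3. $\|\hat m_j-m_j\|_{L^2(P)}\to0$ in probability.

Part 3 does not restrict $P$. Nearest-neighbour regression within each cell satisfies it whenever $\mathbb EY(j)^2<\infty$ (Stone, 1977).

The next assumption concerns only the test being improved.

**Assumption 2 (Stage-wise estimators).** There are $\bar m_{tj}\in L^2(P)$ such that $r_{tj}=Y(j)-\bar m_{tj}(X)$ has mean zero and, for each arm in Stage $t$,

$$\hat\mu_j^{(t)}=\frac1{N_t}\sum_{i\in\text{Stage }t}\Big\{\bar m_{tj}(X_i)+\frac{T_i^jr_{tj,i}}{\rho_{tj}}\Big\}+o_p(n^{-1/2}).\tag{3.1}$$

The estimators $\hat V$ and $\hat v_k$ are consistent for the limiting covariances $V$ and $v_k$. In addition, one of the following holds.

- (a) $\mathbb E[r_{tj}\mid S]=0$ for all $t,j$.
- (b) Each stage is randomized using only its own strata and assignments. Its imbalances and its centred stratum counts, divided by $\sqrt n$, converge jointly to independent centred normal vectors.

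For the $Z$-estimators of Yi and Xia, (3.1) and consistency are their Lemma 9 and Proposition 5. In their notation, $V=G\Gamma G^\top/\tau_1$.

**Proposition 1.** CR, STRPB, PS and HH, restarted at Stage 2, satisfy Assumptions 1.2 and 2(b).

To compare powers, we perturb $P$ nonparametrically. A *score* is a square-integrable $h=(a,b_0,\dots,b_K)$ with $\mathbb Ea(X)=0$ and $\mathbb E[b_j(X,Y(j))\mid X]=0$. A *local sequence* $P_n$ at $P$ with score $h$ multiplies the law of $X$ by $1+a_n/\sqrt n$, and the conditional law of $Y(j)$ by $1+b_{j,n}/\sqrt n$. Here $h_n=(a_n,b_{0,n},\dots,b_{K,n})$ are scores with $h_n\to h$ in $L^2$ and $\|h_n\|_\infty=o(\sqrt n)$.

Truncation and recentring give such a sequence for every $h$. The constant sequence is included. Direct calculation gives

$$\sqrt n\{\mu_j(P_n)-\mu_j(P)\}\to\dot\mu_j(h):=\mathbb E[am_j]+\mathbb E[b_j\varepsilon_j].$$

Hence $\theta_n=\sqrt n\,\delta(P_n)$ has a limit $\theta\in[-\infty,\infty]^K$. If $\delta(P)=0$, then $\theta=\theta(h)=G\dot\mu(h)$ ranges over $\mathbb R^K$. A procedure has *level $\alpha$* at $P$ if $\limsup\mathrm{FWER}_n\le\alpha$ along every local sequence at $P$.

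**Theorem 1 (Joint asymptotic normality).** Under Assumption 1, the following hold along every local sequence.

1. In each trial $k\in\{0,\dots,K\}$, $Q_n^k-\theta_n\xrightarrow{d}N(0,\Omega_k)$ and $\hat\Omega_k\xrightarrow{p}\Omega_k$.
2. If Assumption 2 also holds, then in each trial $k\ge1$,
$$(Q_n^k-\theta_n,\ Z_n-Q_n^k,\ Z_n'-Q^k_{n,k})\xrightarrow{d}(Q,E,E').$$
The limit is centred normal and does not depend on the score. The vector $Q$ is independent of $(E,E')$, and $Q+E$ is independent of $Q_k+E'$. Moreover, $V\succeq\Omega_0\succeq\Omega_k\succ0$.
3. In part 2, $(E,E')$ is the sum of $\zeta(e_k,-\lambda)$ and an independent normal vector. Here $\zeta$ is a nondegenerate normal variable and $\lambda=2\tau_1/\{(K+1)\tau_2\}$.

Thus the stage-wise estimators are noisy copies of the pooled estimator. By part 3, some noise remains even when the working model is correct.

**Remark 1.** Theorem 2 of Yi and Xia also needs a condition such as the independence in Assumption 2(b). Their martingale assumption alone does not suffice, as the following example shows.

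Take two arms and two equally likely strata, and put $B_i=\sum_{l\le i}(\mathbb 1\{S_l=1\}-\frac12)$. Alternate the arms in stratum 2. In stratum 1, assign arm 1 exactly when the current value of $D^1(1)-B/4$ is negative. This discrepancy has bounded steps and drift $1/4$ towards zero, so it is bounded in $L^2$, and their assumption holds.

Let $Y(1)$ be $\mathbb 1\{S=1\}$ plus independent standard normal noise. Up to $o_p(n^{-1/2})$, the error of the unadjusted mean is $5B_n/(4n)$ plus the mean noise. Its asymptotic variance is $2+25/64$, whereas their formula gives $2+17/64$.

**Theorem 2 (Uniform improvement).** Let Assumptions 1 and 2 hold. Fix a combination test, a local sequence and $k\in[K]$.

1. If $\theta_k\ge0$, then $\liminf(\beta^*_{n,k}-\beta^c_{n,k})\ge0$. If $\theta_k\le0$, then $\limsup(\beta^*_{n,k}-\beta^c_{n,k})\le0$.
2. If $\delta(P)=0$, the two probabilities have limits $\beta_k^*(\theta)$ and $\beta_k^c(\theta)$. For every Dunnett combination test,
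$$\operatorname{sign}\{\beta_k^*(\theta)-\beta_k^c(\theta)\}=\operatorname{sign}\theta_k\qquad\text{for all }\theta\in\mathbb R^K .$$

**Corollary 1 (Strong error control).** Under Assumptions 1 and 2, the improvement of a closed Dunnett combination test has level $\alpha$, whatever the value of $\delta(P)$. If $Z_n=Q_n^0$ and $\hat V=\hat\Omega_0$, Assumption 1 alone suffices.

The last version uses only plug-in covariance estimates. It allows assignments that depend on earlier outcomes, and imbalances that have no limiting distribution.

**Theorem 3 (Optimality for the given trial).** Let Assumptions 1 and 2 hold, with $\delta(P)=0$. Let $\beta_{n,k}$ belong to any test based on the full data of the same trial.

1. Suppose $\beta_{n,k}-\beta^c_{n,k}\to0$ along all local sequences with $\theta_k=0$. Then $\limsup\theta_k(\beta_{n,k}-\beta^*_{n,k})\le0$ along every local sequence.
2. Suppose $\liminf\theta_k(\beta_{n,k}-\beta^*_{n,k})\ge0$ along every local sequence. Then $\beta_{n,k}-\beta^*_{n,k}\to0$ along every local sequence.

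Theorem 3 leaves open whether one can gain by changing the trial, or by raising error probabilities where the FWER is below $\alpha$. We now allow both. Put $\Sigma=(V,\Omega_0,\dots,\Omega_K)$, with Stage 1 estimator $\hat\Sigma$.

**Assumption 3 (A known rate).** We have $\mathbb E|Y(j)|^3<\infty$ and $D_t^j(s)=O_p(\sqrt n)$. For a known sequence $\epsilon_n\to0$ with $\epsilon_n\ge n^{-1/6}$,

$$\|\hat m-m\|_{L^2(P)}+\|\hat\Sigma-\Sigma\|=O_p(\epsilon_n).$$

The rate may be arbitrarily slow. For example, $\epsilon_n=1/\log n$ covers every polynomial rate.

When $\delta(P)=0$, define the *guaranteed power* $\underline\beta_k(\theta)$ of a procedure as the infimum of $\liminf\beta_{n,k}$ over the local sequences at $P$ with limit $\theta$.

**Theorem 4 (An admissible improvement).** Fix a closed Dunnett combination test. There is a randomized seamless procedure, not depending on $P$, that has level $\alpha$ at every $P$ satisfying Assumptions 1–3. At every such $P$ with $\delta(P)=0$, the following hold.

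1. Whenever $\theta_k>0$, its power converges to a limit satisfying
$$\beta_k^\dagger(\theta)\ge\beta_k^*(\theta)>\beta_k^c(\theta).$$
2. Consider any level-$\alpha$ seamless procedure whose randomization satisfies Assumption 1.2, with any selection rule and test. If $\underline\beta_k(\theta)\ge\beta_k^\dagger(\theta)$ for all $(k,\theta)$ with $\theta_k>0$, then equality holds for all such $(k,\theta)$.
3. No procedure in the class of part 2 maximizes guaranteed power at all such $(k,\theta)$. Admissibility therefore cannot be strengthened to uniform optimality.

## 4. Application to important estimands

The estimand enters (2.3) only through

$$G=\big(-g'(\mu_0)\mathbf 1_K,\ \operatorname{diag}\{g'(\mu_1),\dots,g'(\mu_K)\}\big).$$

| Estimand | $g(x)$ | $g'(x)$ |
|---|---|---|
| Log relative risk | $\log x$ | $1/x$ |
| Log odds ratio | $\log\{x/(1-x)\}$ | $1/\{x(1-x)\}$ |
| Average treatment effect | $x$ | $1$ |

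For binary outcomes, the moment conditions are automatic and $\sigma_j^2=\mathbb E[m_j(1-m_j)]$. This is positive unless the covariates determine the outcome.

Under misspecification the gain can be large. Take the average treatment effect, unadjusted stage-wise means and CR. Let $Y(j)=m_0(X)+\sigma\xi$ for all $j$, with $m_0(X)$ nonconstant and $\xi$ an independent standard normal variable.

As $\sigma\to0$, $\Omega_k\to0$ while $V$ has a positive definite limit. Fix $\theta$ with positive coordinates. The tail term in (2.4) then vanishes, while the conditional error term stays positive, so $\sum_k\beta_k^*(\theta)\to1$. For small $\theta$, the total power of Yi and Xia's test is arbitrarily close to $\alpha$.

## 5. Discussion

The Dunnett combination tests are asymptotically inadmissible under the standard CAR schemes, for every working model covered by Assumption 2. The test based on (2.4) improves them at the cost of one Gaussian integral.

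There are three limitations. First, the improved test requires the prespecified selection rule to be followed, whereas closed combination tests tolerate unplanned changes. Second, the results are asymptotic, and we report no finite-sample study. Third, the procedure in Theorem 4 is defined by an optimization problem and is not explicit. We do not know whether Assumption 3 can be removed from that theorem. Theorems 1–3 do not use it.

## Supplementary Material

### S1. Proof of Theorem 1 and Proposition 1

We use a standard construction; compare Melfi and Page (2000) and Bugni, Canay and Shaikh (2018). Generate the strata as an i.i.d. sequence. Independently, for each stage $t$, stratum $s$ and arm $j$, generate an i.i.d. *stack* from the law of $(X,Y(j))$ given $S=s$. Each patient receives the next unused entry of the appropriate stack. By Assumption 1.2, this reproduces the law of trial $k$.

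Write $u^\circ=u-\mathbb E[u\mid S]$. In trial $k$, define

$$\Delta_n(h)=n^{-1/2}\sum_i\Big\{a(X_i)+\sum_jT_i^jb_j(X_i,Y_i)\Big\},$$

$$\langle h,h'\rangle=q_+^k\mathbb E[aa']+\sum_jq_j^k\mathbb E[b_jb_j'].$$

Then $\sqrt n\Delta_n(h)$ is $\sum_i\mathbb E[a\mid S_i]$ plus the sums of $a^\circ+b_j$ over the used entries of the stacks. Define $\bar\Delta_n(h)$ in the same way, but using the first $\lfloor n\tau_t\rho_{tj}\pi_s\rfloor$ entries of each stack. It is a sum of independent variables.

Let $f_j$ be the score with $a=(m_j-\mu_j)/q_+^k$, $b_j=\varepsilon_j/q_j^k$, and all other components zero. Then $\langle f_j,h\rangle=\dot\mu_j(h)$. The Gram matrix of the $f_j$ is the matrix in braces in (2.3).

#### S1.1 Lemma

**Lemma 1.** Under Assumption 1, choose $\sqrt n\le\ell_n=o(n)$ with $D_t^j(s)=O_p(\ell_n)$. The following hold under $P$.

1. $\Delta_n(h)=\bar\Delta_n(h)+O_p(\sqrt{\ell_n/n})$. These variables have joint centred normal limits with covariance $\langle\cdot,\cdot\rangle$.
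2. The log likelihood ratio of the trial under $P_n$ to that under $P$ is $\Delta_n(h)-\frac12\langle h,h\rangle+o_p(1)$.
3. We have
$$\sqrt n(\tilde\mu_j^k-\mu_j)=\Delta_n(f_j)+O_p\big(\sqrt{\ell_n/n}+\|\hat m_j-m_j\|_{L^2(P)}\big),$$
and $\hat\Omega_k$ is consistent.

#### S1.2 Main proof of Theorem 1

Part 1 follows from Lemma 1, the delta method and Le Cam's third lemma (van der Vaart, 1998, Example 6.7).

For part 2, rewrite (3.1) as

$$\begin{aligned}\sqrt n(\hat\mu_j^{(t)}-\mu_j)={}&\frac1{\tau_t\sqrt n}\sum_{i\in\text{Stage }t}\Big\{\mathbb E[Y(j)\mid S_i]-\mu_j+\bar m_{tj}^\circ(X_i)+\frac{T_i^jr^\circ_{tj,i}}{\rho_{tj}}\Big\}\\&+\frac1{\tau_t\rho_{tj}\sqrt n}\sum_sD_t^j(s)\,\mathbb E[r_{tj}\mid S=s]+o_p(1).\end{aligned}$$

As in Lemma 1, the stack lengths may be made deterministic. The last sum vanishes under Assumption 2(a). Under 2(b), it is asymptotically normal and independent of the stratum counts and the stacks. Thus all the statistics are jointly asymptotically normal, and those from different stages are asymptotically independent.

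The limiting covariance of the display with $\Delta_n(h)$ is

$$\operatorname{Cov}\big(\mathbb E[Y(j)\mid S],\mathbb E[a\mid S]\big)+\mathbb E[\bar m_{tj}^\circ a^\circ]+\mathbb E[r_{tj}^\circ(a^\circ+b_j)]=\dot\mu_j(h).$$

This equals $\langle f_j,h\rangle$. Hence $(E,E')$ is uncorrelated with the limit of every $\Delta_n(h)$. It is therefore independent of $Q$ and, by the third lemma, has no shift along local sequences.

The same calculation in trial $0$ gives $V\succeq\Omega_0$. The other inequalities follow from (2.3), since $G$ has full row rank.

For part 3, let $\zeta_0$ be the limit of $\sqrt n$ times the difference between the Stage 1 and Stage 2 averages of $\varepsilon_k$ in arm $k$. Its covariance with the limit of $\Delta_n(h)$ is $\mathbb E[b_k\varepsilon_k]-\mathbb E[b_k\varepsilon_k]=0$. The expansion above then gives

$$\operatorname{Cov}\big((E,E'),\zeta_0\big)=\frac{g'(\mu_k)\sigma_k^2}{\tau_1\rho_{1k}}\,(e_k,-\lambda).$$

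Regressing $(E,E')$ on $\zeta_0$ proves the claim. ∎

#### S1.3 Proof of Lemma 1

The number of entries used from a stack is $n\tau_t\rho_{tj}\pi_s+O_p(\ell_n)$. By Kolmogorov's maximal inequality, changing the length of a centred square-integrable i.i.d. sum by $O_p(\ell_n)$ from a deterministic value changes the sum by $O_p(\sqrt{\ell_n})$. This does not require the length to be independent of the stack. The ordinary central limit theorem now gives part 1.

For part 2, the assignment probabilities cancel from the likelihood ratio. Its logarithm is

$$\sum_i\log(1+a_n/\sqrt n)+\sum_{i,j}T_i^j\log(1+b_{j,n}/\sqrt n).$$

Since $\|h_n\|_\infty=o(\sqrt n)$, we may expand to second order. The martingale $\Delta_n(h_n-h)$ tends to zero in $L^2$. In the quadratic term, replacing $h_n$ by $h$ has a vanishing $L^1$ error. The strong law on the stacks then gives the limit $\frac12\langle h,h\rangle$.

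For part 3, condition on the pilot entries and put $e=\hat m_j-m_j$. The constant $\mathbb E[e\mid S=s]$ cancels between the two averages in (2.2). The maximal inequality bounds the remaining contribution of $e$ by $O_p(n^{-1/2}\|e\|_{L^2(P)})$.

We may therefore replace $\hat m_j$ by $m_j$. The centred terms $m_j^\circ$ and $\varepsilon_j$ then have weights $1/(nq_+^k)$ and $1/(nq_j^k)$, up to factors $1+O_p(\ell_n/n)$. Restoring the pilot changes their sums by $O_p(n^{1/4})$. This proves the expansion.

Finally, sample averages of $e^2$ outside the pilot are $O_p(\|e\|^2_{L^2(P)})$ by Markov's inequality. The strong law gives consistency of $\hat\Omega_k$. ∎

#### S1.4 Proof of Proposition 1

Under CR the increments are i.i.d., and the imbalance increments have mean zero given the strata. Under STRPB the imbalances are bounded. For PS and HH we use the usual drift argument; compare Hu, Ye and Zhang (2023).

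Suppose a stage has $L$ arms. Let $c(s)$ list the indicators of the balanced groups containing stratum $s$, multiplied by the square roots of their weights. Put $\Lambda^j=\sum_sD^j(s)c(s)$. Then $\Lambda=(\Lambda^j)_j$ is a Markov chain on a lattice, and the imbalance criterion is $\|\Lambda\|^2$.

A patient in stratum $s$ ranks the arms by $y_j=c(s)^\top\Lambda^j$, where $\sum_jy_j=0$. With rank probabilities $p_r$ and ordered scores $y_{(1)}\le\dots\le y_{(L)}$,

$$\sum_rp_ry_{(r)}=\frac1L\sum_{r<r'}(p_r-p_{r'})(y_{(r)}-y_{(r')})\le-\frac{p_1-p_L}{L}\max_j|y_j|.$$

Each $\Lambda^j$ lies in the span of the $c(s)$. Averaging over $s$ therefore bounds the drift of $\|\Lambda\|^2$ by $C-c'\|\Lambda\|$, with $c'>0$.

Thus $\|\Lambda\|$ has bounded steps and uniformly negative drift outside a finite set. For small $\epsilon$, $\exp(\epsilon\|\Lambda\|)$ satisfies a geometric drift condition. Any step can be undone by assigning the same stratum to each of the other arms, so the chain started at zero is irreducible. Its return time to zero consequently has an exponential moment (Meyn and Tweedie, 2009, Chapter 15).

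The excursions from zero are i.i.d. Relabelling the arms preserves their law and leaves their strata unchanged. Given the strata of an excursion, the increments of $D^j(s)$ therefore have a common mean over $j$. This mean is zero because the increments sum to zero. They are thus centred and uncorrelated with the increments of the centred stratum counts. The central limit theorem for regenerative processes completes the proof. ∎

### S2. Proof of Theorem 2, Corollary 1 and Theorem 3

Fix $k$. In this section, $Q\sim N(\theta,\Omega_k)$ is independent of $(E,E')$, and

$$Z=Q+E,\qquad W=(Q_k+E')/v_k^{1/2}.$$

By Theorem 1, $W$ has unit variance and is independent of $Z$. Define

$$w(x)=\mathbb P(Z\in C_k\mid Q=x),\qquad \psi^c(x)=\mathbb P\big(Z\in C_k,\ \bar\Phi(W)\le A_k(Z)\mid Q=x\big),$$

and put $\psi^*=w\,\mathbb 1\{F_k>0\}$. These functions do not depend on $\theta$. Theorem 1.3 implies $w>0$.

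Write $x=y+\gamma u$, where $u=x_k/\omega$ and $y_k=0$. The corresponding components of $Q$ are independent, and its $u$ component has law $N(\theta_k/\omega,1)$. Coordinates other than the $k$th are allowed to equal $-\infty$.

#### S2.1 Lemmas

**Lemma 2.** The function $F_k(y+\gamma u)$ is strictly increasing in $u$. Suppose $0\le\psi\le w$ and

$$\int\psi(y+\gamma u)\phi(u)\,du=\int\psi^c(y+\gamma u)\phi(u)\,du\quad\text{for almost every }y.\tag{S.1}$$

Then $\mathbb E(\psi^*-\psi)(Q)$ has the sign of $\theta_k$, unless $\psi(Q)=\psi^*(Q)$ almost surely.

Fix a free ultrafilter $\mathcal U$ on the positive integers. It lets us take subsequential limits for all scores at once.

**Lemma 3.** Let Assumption 1 hold, with $\delta(P)=0$ and $k\in\{0,\dots,K\}$. There are scores $h_k(\theta)$, with $\theta(h_k(\theta))=\theta$, having the following property. If $\theta(h_0)=0$ and $\psi_n$ are $[0,1]$-valued statistics of trial $k$, then some $\psi:\mathbb R^K\to[0,1]$ satisfies

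$$\lim_{\mathcal U}\mathbb E_{h_0+h_k(\theta)}\psi_n=\mathbb E\psi(Q),\qquad Q\sim N(\theta,\Omega_k),$$

for all $\theta\in\mathbb R^K$. If $\psi_n\le\psi_n'$, their representatives satisfy $\psi\le\psi'$ almost everywhere.

#### S2.2 Main proof of Theorem 2

*Finite $\theta_k$.* If some $\theta_j=\infty$, then $\mathbb P(\hat k=k)\to0$ and there is nothing to prove. Suppose there is no such $j$.

By Theorem 1.3, $Z^*$ almost surely avoids the boundary of $C_k$. Dominated convergence shows that $F_k$ is jointly continuous in $x$ and the covariance matrices, at their true values. Lemma 2 gives $\mathbb P(F_k(Q)=0)=0$. Also $\mathbb P(\bar\Phi(W)=A_k(Z))=0$.

Theorem 1 and the continuous mapping theorem now give

$$\beta^*_{n,k}\to\mathbb E\psi^*(Q),\qquad \beta^c_{n,k}\to\mathbb E\psi^c(Q).$$

Lemma 2 with $\psi=\psi^c$ proves part 1 in this case.

*Infinite $\theta_k$.* Here $U_n=Q^k_{n,k}/\hat\omega\to\theta_k$ in probability. For large $M$, the event $\|Q_n^k-Z_n\|+\|\hat\gamma\|\le M$ has probability arbitrarily close to one. Work on its intersection with $\{\hat k=k\}$.

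Let $O$ be the open unit ball about $te_k$. For large $t$, its $M$-neighbourhood lies in $C_k$ for all covariance estimates near $V$. By Theorem 1.3, $\mathbb P(E\in O)>0$. Hence $\mathbb P(E^*\in O)$ is bounded below for covariance estimates near their limits.

If $E^*\in O$ and $|U^*-U_n|\le1$, then $Z^*-Z_n$ is a bounded element of $C_k$. Since $Z_n$ lies in the closure of this convex cone, $Z^*\in C_k$.

If $\theta_k=\infty$, continuity and compactness bound $A_k(Z^*)$ away from zero on this event. Integrating over $U^*\in[U_n-1,U_n]$ gives, with probability tending to one,

$$\hat F_k(Q_n^k)\ge c\,\phi(U_n)-\bar\Phi(U_n)>0$$

for a constant $c>0$. Thus $\beta^*_{n,k}=\mathbb P(\hat k=k)+o(1)$.

If $\theta_k=-\infty$, selection of $k$ forces every coordinate of $Z_n$ towards $-\infty$. Then $1-A_k(Z^*)$ is bounded away from zero. Using $U^*\in[U_n,U_n+1]$ gives

$$-\hat F_k(Q_n^k)\ge\mathbb E\big[\mathbb 1\{Z^*\in C_k\}\{1-A_k(Z^*)\}\big]-\Phi(U_n)\ge c\,\phi(U_n)-\Phi(U_n)>0.$$

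Thus $\beta^*_{n,k}\to0$. This completes part 1.

*Strictness.* By Lemma 2, it remains to exclude $\psi^c=\psi^*$ almost everywhere. In that case the decision of the combination test would almost surely be a function of $Q$ on $\{Z\in C_k\}$.

Replace $\zeta$ in Theorem 1.3 by an independent copy $\zeta'$, and put $t=\zeta'-\zeta$. This leaves $Q$ unchanged and moves $(Z,W)$ to $(Z+te_k,\,W-\lambda t/v_k^{1/2})$. The two decisions agree almost surely when both points select $k$.

The vector $(Z,W,t)$ has a positive density on $\mathbb R^{K+2}$, and the test rejects when $W\ge-\Phi^{-1}(A_k(Z))$. By continuity,

$$\Phi^{-1}(A_k(z+te_k))=\Phi^{-1}(A_k(z))+\lambda t/v_k^{1/2}\qquad(z\in C_k,\ t>0).\tag{S.2}$$

For the inverse-$\chi^2$ rule, take $z\in C_k$ with all coordinates very negative. Then $0<A_k(z)<1$, whereas $A_k(z+te_k)=1$ for large $t$. This contradicts (S.2).

For the inverse normal rule, take the other coordinates sufficiently negative that the $k$th standardized coordinate is the largest. Both versions of the test then use $p_{[K]}$. Equation (S.2) makes $\Phi^{-1}\circ H$ affine, where $H$ is the distribution function of $\max_jN_j/V_{jj}^{1/2}$. This maximum would be normal. Its upper tail lies between $\bar\Phi$ and $K\bar\Phi$, so it would be standard normal. But its mean is positive because $K\ge2$ and $V\succ0$. ∎

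#### S2.3 Proof of Corollary 1

Arms with $\theta_k>0$ are eventually non-null, and arms with $\theta_k=-\infty$ have $\beta^*_{n,k}\to0$. Let $I=\{k:-\infty<\theta_k\le0\}$, which we may assume nonempty. If some $\theta_j=\infty$, the arms in $I$ are selected with vanishing probability.

Otherwise, Theorem 2 and the independence of $W$ and $Z$ give

$$\limsup\mathrm{FWER}_n\le\sum_{k\in I}\mathbb E[\mathbb 1\{Z\in C_k\}A_k(Z)]\le\mathbb EA^\circ(p_I(Z))\le\int_0^1A^\circ=\alpha.$$

Here $A^\circ$ is nonincreasing, and $p_I(Z)$ is stochastically at least uniform.

For the last assertion, apply (2.2) separately to each stage. The proof of Lemma 1 gives (3.1) with $\bar m_{tj}=m_j$, together with consistent plug-in variances. Assumption 2(a) then holds. ∎

#### S2.4 Main proof of Theorem 3

Every score has the form $h_0+h_k(\theta)$ with $\theta(h_0)=0$. Fix $h_0$, and apply Lemma 3 to the indicator that $k$ is selected and the competing test rejects. Call its representative $\psi$. By completeness of the normal location family, the representative of $\mathbb 1\{\hat k=k\}$ is $w$. Hence $\psi\le w$.

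In part 1, $\mathbb E\psi(Q)=\mathbb E\psi^c(Q)$ whenever $\theta_k=0$. On this hyperplane, the $y$ component of $Q$ forms a complete normal location family. Thus (S.1) holds, and Lemma 2 gives the required inequality along $\mathcal U$.

In part 2, the continuous function $\theta\mapsto\mathbb E(\psi-\psi^*)(Q)$ is nonnegative for $\theta_k>0$ and nonpositive for $\theta_k<0$. It therefore vanishes when $\theta_k=0$. The preceding argument gives the opposite inequalities, so it vanishes everywhere.

Since $h_0$ and $\mathcal U$ are arbitrary, both claims follow. ∎

#### S2.5 Proof of lemmas

*Proof of Lemma 2.* Take $U^*$ independent of $(E,E')$. The variable $(\omega U^*+E')/v_k^{1/2}$ is standard normal. It is independent of $\gamma U^*+E$, because

$$\omega\gamma+\operatorname{Cov}(E,E')=\operatorname{Cov}(Q+E,\ Q_k+E')=0.$$

Integrating out this variable shows that

$$F_k(y+\gamma u)=\int\psi^c(y+\gamma u')\phi(u')\,du'-\int_u^\infty w(y+\gamma u')\phi(u')\,du'.$$

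Since $w>0$, this is strictly increasing in $u$. Since $0\le\psi^c\le w$, there is a threshold $c(y)\in[-\infty,\infty]$ such that $\psi^*=w\,\mathbb 1\{u>c(y)\}$, and $\psi^*$ satisfies (S.1).

If $c(y)$ is infinite, (S.1) forces $\psi=\psi^*$ for almost every $u$. Otherwise put $t=\theta_k/\omega$. Given $y$, the expected difference equals

$$e^{-t^2/2}\int(\psi^*-\psi)(y+\gamma u)\,\{e^{tu}-e^{tc(y)}\}\,\phi(u)\,du .$$

The integrand has the sign of $t$ wherever $\psi^*\ne\psi$ and $u\ne c(y)$. Integrating over $y$ proves the lemma. ∎

*Proof of Lemma 3.* Set $h_k(\theta)=\sum_j(G^\top\Omega_k^{-1}\theta)_jf_j$. Then

$$\theta(h_k(\theta))=\theta,\qquad\langle h_0,h_k(\theta)\rangle=0,\qquad\langle h_k(\theta),h_k(\theta)\rangle=\theta^\top\Omega_k^{-1}\theta.$$

By Lemma 1, the likelihood ratio of $h_0+h_k(\theta)$ to $h_0$ is

$$\exp\{\theta^\top\Omega_k^{-1}Q_n^k-\tfrac12\theta^\top\Omega_k^{-1}\theta\}+o_p(1).$$

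These ratios are uniformly integrable, since they and their weak limit have mean one.

The measures $B\mapsto\mathbb E_{h_0}[\psi_n\mathbb 1\{Q_n^k\in B\}]$ are dominated by the laws of $Q_n^k$, which converge to $N(0,\Omega_k)$. They therefore have a weak limit along $\mathcal U$, with density $\psi\in[0,1]$ relative to $N(0,\Omega_k)$. This construction preserves order. Multiplying by the likelihood ratio gives the stated formula. ∎

### S3. Proof of Theorem 4

Call $\Sigma=(V,\Omega_0,\dots,\Omega_K)$ *proper* if its matrices are positive definite and $J_k=\Omega_k^{-1}-\Omega_0^{-1}\succeq0$ for all $k$. A proper $\Sigma$ defines a Gaussian experiment. One observes $Q^0\sim N(\theta,\Omega_0)$, selects $k$, and then observes an independent $R\sim N(J_k^{1/2}\theta,I_K)$. For fixed $k$, the statistic

$$Q^k=\Omega_k(\Omega_0^{-1}Q^0+J_k^{1/2}R)\sim N(\theta,\Omega_k)$$

is sufficient and is independent of $Q^0-Q^k$.

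A *rule* consists of measurable functions satisfying $0\le\psi_k(x,r)\le s_k(x)$ and $\sum_ks_k(x)=1$. Here $s_k$ is the probability of selecting $k$, and $\psi_k$ is the probability of selecting $k$ and rejecting $H_k$. Its power is $\beta_k(\theta)=\mathbb E_\theta\psi_k(Q^0,R)$.

For any proper $\Sigma$, define $\beta_k^*(\theta;\Sigma)=\mathbb P(Q^k+E^*\in C_k,\ F_k(Q^k)>0)$, with $E^*$ as in Section 2.4 and independent of $Q^k$. The continuity argument in Section S2.2 shows that this is continuous in $\Sigma$ at the true value.

Call a rule *feasible* if, for all $\theta\in\mathbb R^K$,

$$\sum_{k:\,\theta_k\le0}\beta_k(\theta)\le\alpha\tag{S.3}$$

and $\beta_k(\theta)\ge\beta_k^*(\theta;\Sigma)$ whenever $\theta_k>0$. With $\nu=N(0,I_K)$, define its *value* as

$$\sum_k\int_{\theta_k>0}\sqrt{\beta_k(\theta)}\,\nu(d\theta).$$

#### S3.1 Lemmas

**Lemma 4.** Let Assumption 1 hold, with $\delta(P)=0$. For every level-$\alpha$ seamless procedure there is a rule satisfying (S.3) whose power is everywhere at least the procedure's guaranteed power.

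**Lemma 5.** Under Assumptions 1 and 3, along every local sequence, $(Q_n^0,Q_n^k)$ in trial $k$ can be coupled with the Gaussian pair $(Q^0,Q^k)$ at parameter $\theta_n$ so that their difference is $O_p(\epsilon_n)$.

#### S3.2 Main proof of Theorem 4

*Step 1: the Gaussian optimum.* Take the true $\Sigma$. A feasible rule exists. Indeed, since $V\succeq\Omega_0$, one can add independent $N(0,V-\Omega_0)$ noise to $Q^0$, select by the cones $C_k$, and reject if $F_k(Q^k)>0$. This rule has power $\beta^*$. It satisfies (S.3) by Lemma 2 and the calculation in Section S2.3.

The rules form a convex, weak-* sequentially compact subset of a product of $L^\infty$ spaces. Power at each $\theta$ is weak-* continuous, and so is the value along sequences, by dominated convergence. Hence a feasible rule of maximal value exists.

Strict concavity of the square root and continuity in $\theta$ show that all maximizers have the same power on $\{\theta_k>0\}$. Call it $\beta_k^\dagger$.

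*Step 2: the procedure.* Put $\eta=\epsilon_n^{1/4}$. Partition the space of $\Sigma$ into cubes of side $\eta^3$. Shift the grid by $i\epsilon_n$ in every coordinate, where $i$ is uniform on $\{1,\dots,\lfloor1/\eta\rfloor\}$ and independent of the data.

For each cube, choose in advance a proper $\Sigma'$ in the cube and a rule feasible for $\Sigma'$. Choose the pair so that its value is within $1/n$ of the supremum over all such pairs. If there is no such pair, act arbitrarily.

After Stage 1, take the pair belonging to the cube that contains $\hat\Sigma$. Use its matrices and independent standard normal vectors $\xi,\xi'$ as follows.

- Form $\check Q=Q_n^0+\eta\xi$ and select $k$ with probability $s_k(\check Q)$.
- After Stage 2, form
$$\check R=J_k^{1/2}\check Q+(J_k+\eta^2I)^{-1/2}\{\Omega_k^{-1}(Q_n^k-Q_n^0)+\eta\xi'\}.$$
- Reject with probability $\psi_k(\check Q,\check R)/s_k(\check Q)$.

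For fixed $M$, the true $\Sigma$ lies within $M\epsilon_n$ of the grid boundary with probability $O(\eta)$. Thus $\hat\Sigma$ and $\Sigma$ share a cube with probability tending to one. By contiguity this also holds along local sequences. We may therefore use the pair belonging to the cube of $\Sigma$, which is independent of the data.

*Step 3: its rejection probabilities.* The pair $(\check Q,\check R)$ is a fixed function of

$$\big(Q_n^0,\ \Omega_k^{-1}(Q_n^k-Q_n^0)\big)+\eta(\xi,\xi').$$

Averaging $\psi_k(\check Q,\check R)$ over $(\xi,\xi')$ therefore gives a bounded, $O(1/\eta)$-Lipschitz function of $(Q_n^0,Q_n^k)$, whatever the rule.

By Lemma 5, we may replace its argument by the Gaussian pair for $\Sigma$, with error $O_p(\eta^4)$. The inequality $\|M^{1/2}-M'^{1/2}\|\le\|M-M'\|^{1/2}$ lets us replace that pair by the one for $\Sigma'$, with error $O_p(\eta^{3/2})$. Both replacements change the expectation by $o(1)$.

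In the experiment for $\Sigma'$, we have $\Omega_k^{-1}(Q^k-Q^0)=J_k^{1/2}R-J_kQ^0$. Given $(Q^0,\xi)$, the vector $\check R$ is consequently normal with identity covariance and mean

$$J_k^{1/2}\theta_n+\eta J_k^{1/2}\xi+\{(J_k+\eta^2I)^{-1/2}J_k-J_k^{1/2}\}(\theta_n-Q^0).$$

The matrix in braces has norm at most $\eta$. Also $\check Q\sim N(\theta_n,\Omega_0+\eta^2I)$. Hence the law of $(\check Q,\check R)$ is within $O(\eta)$ in total variation of the law of $(Q^0,R)$, uniformly in $\theta_n$.

The rejection probabilities of the procedure thus equal those of the chosen rule at $\theta_n$, averaged over the grid shift, up to $o(1)$. By (S.3), the procedure has level $\alpha$.

*Step 4: its limiting power.* Take any sequence of chosen pairs from cubes containing $\Sigma$. Their values are at least the maximum in Step 1 minus $1/n$. Their matrices converge to $\Sigma$, so their Gaussian densities converge in $L^1$ at each $\theta$.

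Every weak-* limit of these rules is therefore feasible for $\Sigma$ and has maximal value. By uniqueness, their powers converge to $\beta_k^\dagger(\theta)$ whenever $\theta_k>0$. These powers are uniformly Lipschitz in $\theta$, so the same holds at $\theta_n\to\theta$. Together with Theorem 2, this proves part 1.

*Step 5: optimality.* For a competitor as in part 2, Lemma 4 gives a feasible rule with $\beta_k\ge\underline\beta_k\ge\beta_k^\dagger$ on $\{\theta_k>0\}$. It has maximal value, so both inequalities are equalities.

For part 3, consider the procedure that always selects $k$ and applies the pooled Wald test at level $\alpha$. Its limiting power exceeds $\alpha$ when $\theta_k>0$. A procedure dominating all $K$ of these would, by Lemma 4 and continuity, give a rule with $\beta_k(0)\ge\alpha$ for every $k$. This contradicts (S.3). ∎

#### S3.3 Proof of lemmas

*Proof of Lemma 4.* The scores with $\theta(h_0)=0$ form an abelian group. Its bounded functions therefore admit a translation-invariant mean $\mathcal M$, that is, a positive invariant linear functional with $\mathcal M1=1$. Define

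$$\bar\beta_k(\theta)=\mathcal M_{h_0}\lim_{\mathcal U}\beta_{n,k}(h+h_0),\qquad\theta(h)=\theta.$$

By invariance, this does not depend on the choice of $h$. Define $\bar p_k(\theta)$ in the same way from the probability of selecting $k$.

Clearly $\bar\beta_k\ge\underline\beta_k$ and $\sum_{k:\theta_k<0}\bar\beta_k(\theta)\le\alpha$.

Apply Lemma 3 in trial $k$ and average its representatives by $\mathcal M$, viewing them as linear functionals on $L^1$. This gives functions $0\le\bar\psi_k\le\bar w_k\le1$ such that

$$\bar\beta_k(\theta)=\mathbb E_\theta\bar\psi_k(Q^k),\qquad\bar p_k(\theta)=\mathbb E_\theta\bar w_k(Q^k).$$

In particular, $\bar\beta_k$ is continuous. Approaching $\theta$ through $\theta-t\mathbf 1_K$, with $t\downarrow0$, yields (S.3).

Selection uses only Stage 1. Lemma 3 in trial $0$ therefore also gives $\bar p_k(\theta)=\mathbb E_\theta s_k(Q^0)$ for some $s_k\in[0,1]$. By completeness, almost everywhere,

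$$\sum_ks_k=1,\qquad\mathbb E[s_k(Q^0)\mid Q^k]=\bar w_k(Q^k).$$

Select $k$ with probability $s_k(Q^0)$ and reject with probability $(\bar\psi_k/\bar w_k)(Q^k)$, taking $0/0=0$. This rule has power $\bar\beta_k$. ∎

*Proof of Lemma 5.* Lemma 1 with $\ell_n=\sqrt n$ gives, under $P$,

$$\sqrt n\{\tilde\mu_j^k-\mu_j(P)\}=\bar\Delta_n(f_j)+O_p(\epsilon_n),$$

and likewise for trial $0$.

Under $P_n$, each stratum label and stack entry has density $1+\chi_n$ relative to its law under $P$. Here $\|\chi_n\|_\infty=o(1)$ and $\|\chi_n\|_2=O(n^{-1/2})$. The likelihood ratio of the labels and the first $n$ entries of all stacks thus has bounded second moment. The expansion therefore also holds under $P_n$.

Under $P_n$, the variables $\bar\Delta_n(f_j)$ for the two trials jointly form a sum of independent vectors, whose third absolute moments total $O(n^{-1/2})$. The stratum probabilities and within-stratum means change by $O(n^{-1/2})$, so

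$$\mathbb E_{P_n}\bar\Delta_n(f_j)=\sqrt n\{\mu_j(P_n)-\mu_j(P)\}+O(n^{-1/2}).$$

Since $\|\chi_n\|_3=O(n^{-1/3})$, Hölder's inequality shows that the joint covariance is within $O(n^{-1/3})$ of its limit.

Yurinskii's coupling (Pollard, 2002, Theorem 10.10) applies to sums of independent centred vectors in fixed dimension. If their third absolute moments total $b$, it supplies a normal vector with the same covariance at distance $O_p(b^{1/3})$. Here this distance is $O_p(n^{-1/6})$. Replacing the covariance by its limit costs another $O_p(n^{-1/6})$, and the delta method costs $O_p(n^{-1/2})$.

Finally, Theorem 1.2 with the stage-wise estimators of Section S2.3 identifies the limiting covariance as that of $(Q^0,Q^k)$. ∎
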